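# A $(2+\varepsilon)$-Approximation for Capacitated Orienteering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an improved approximation algorithm for Capacitated Orienteering in general metrics. Here each point of a metric space has a profit and a demand, and we seek an $s$–$t$ path of bounded length that collects maximum profit from points whose total demand fits in the vehicle. The best previous guarantee was $3+\varepsilon$, due to Bock and Sanità (2015). We present a deterministic $(2+\varepsilon)$-approximation, matching the ratio that Chekuri, Korula, and Pál obtained without capacities. The same guarantee holds for any fixed number $m$ of capacity constraints, and no constraint is violated. As consequences, we improve the ratio for Capacitated Team Orienteering from about $3.53$ to $2.542$, solve the configuration LP of Capacitated Vehicle Routing within a factor of $2+\varepsilon$, and obtain an $O(\log m)$-approximation for vehicle routing with $m$-dimensional demands.

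## 1 Introduction

In many routing applications a vehicle cannot serve every client, so one must choose the clients as well as the route. The basic model of this kind is Orienteering [GLV87]. We are given a metric $(V,c)$, vertices $s,t$, a budget $B$, and a profit $p_v$ for each vertex, and we want the most profitable $s$–$t$ path of length at most $B$. In *Capacitated Orienteering*, also called Knapsack Orienteering, each vertex also has a demand, and the total demand served may not exceed the capacity of the vehicle. More generally, there may be $m$ capacities, such as weight and volume.

Two multi-vehicle problems are closely related. In *Capacitated Team Orienteering* [AFHS09] there are several identical vehicles, and each profit can be collected once. In the unsplittable *Capacitated Vehicle Routing Problem* (CVRP), all clients must be served by capacity-respecting tours through a depot, at minimum total length. Separating over the dual of its configuration LP amounts to Capacitated Orienteering.

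Without capacities, Chekuri et al. [CKP12] gave a $(2+\varepsilon)$-approximation. With one capacity, Bock and Sanità [BS15] gave a $(3+\varepsilon)$-approximation. To our knowledge this has not been improved, and it is the bound used in recent applications [ELRS26]. We close the gap between these two ratios.

**Theorem 1.** *For any fixed $m\ge1$ and $\varepsilon>0$, there is a deterministic polynomial-time $(2+\varepsilon)$-approximation for Capacitated Orienteering with $m$ capacities.*

On $n$ vertices the running time is $n^{(m/\varepsilon)^{O(1)}}$, up to a polynomial in the input length. We have not tried to optimize the exponent. Choosing routes greedily gives the following, where the algorithm of [BS15] yields about $3.53$ for $m=1$.

**Corollary 2.** *For any fixed $m$ and $\varepsilon>0$, Capacitated Team Orienteering with $m$ capacities can be approximated within $1/(1-e^{-1/2})+\varepsilon\approx 2.5415+\varepsilon$.*

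Our methods also apply to CVRP with $m$ capacities, where reducing to scalar demands gives a ratio linear in $m$.

**Theorem 3.** *For any fixed $m$ and $\varepsilon>0$, the configuration LP of CVRP with $m$ capacities can be solved within a factor of $2+\varepsilon$ in polynomial time. The problem has a randomized approximation with expected ratio $(2+\varepsilon)\ln m+\alpha+2$, where $\alpha$ is the approximation ratio for metric TSP.*

The logarithmic dependence is necessary. When all clients are collocated, the problem is Vector Bin Packing, which is NP-hard to approximate within $\Omega(\log m)$ for large fixed $m$ [San21].

### 1.1 Related Work

Blum et al. [BCK+07] gave the first constant approximation for Orienteering and proved it APX-hard. Bansal et al. [BBCM04] obtained ratio $3$ with both endpoints prescribed, and Chekuri et al. [CKP12] improved this to $2+\varepsilon$. These algorithms approximate the *excess* of a path, which is its length minus the distance between its ends. We use the same framework. LP-based algorithms were given by Friggstad and Swamy [FS17], and a PTAS in fixed-dimensional Euclidean space by Chen and Har-Peled [CH08].

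Gupta et al. [GKNR12] gave a constant approximation for the capacitated problem as a subroutine for stochastic orienteering. Besides their general bound, Bock and Sanità [BS15] gave approximation schemes for trees and Euclidean metrics. Alemán Espinosa and Swamy [AS24] describe a Lagrangian reduction that adds a knapsack constraint to a routing problem at an additive loss of about $2$ in the ratio. D'Angelo et al. [DDDD24] study the team problem under extra assumptions on the instance.

Chaudhuri et al. [CGRT03] showed how to find a tree on $k$ vertices that costs at most $1+\varepsilon$ times the shortest $s$–$t$ path on $k$ vertices. Our main technical result, Theorem 8, is a multi-criteria analogue of this. Like them, we guess landmarks on the optimal path, following Arora and Karakostas [AK06]. Post and Swamy [PS15] and Dezfuli et al. [DFPS22] compare a prize-collecting tree with a whole collection of rooted walks. We need a slight extension of their result.

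For CVRP with one capacity, tour partitioning gives ratio $\alpha+2$ [HK85, AG87], and Wang [Wan26] recently obtained $5/2$. Friggstad et al. [FMRS21] sample tours from a configuration LP for the clients of large demand, and serve the rest by tour partitioning. We round in the same way, but use the LP for all clients. Bansal et al. [BCS09] used such a scheme to get ratio $1+\ln m+\varepsilon$ for Vector Bin Packing.

**Organization of the paper:** Section 2 contains definitions and two tools. Section 3 proves the multi-criteria tree theorem. Theorem 1 and Corollary 2 are proved in Section 4, and Theorem 3 in Section 5.

## 2 Preliminaries

We scale every capacity to $1$ and allow distinct points to be at distance $0$.

**Definition 4 (Capacitated Orienteering).** An instance consists of:

- a metric $(V,c)$ with $|V|=n$,
- endpoints $s,t\in V$, possibly equal, and a budget $B\ge c(s,t)$,
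- a profit $p_v\ge0$ and demands $d^1_v,\dots,d^m_v\in[0,1]$ for each $v\in V$.

A *route* $W$ is a walk together with a subset of its vertices, which it *serves*. We write $c(W)$ for its length, and $p(W)$ and $d^i(W)$ for the totals over its served vertices. It is *feasible* if $d^i(W)\le1$ for all $i$. The goal is a feasible $s$–$t$ route of length at most $B$ and maximum profit.

**Definition 5 (Served trees).** A *served tree* is a tree together with a subset of its vertices, which it serves. We identify it with the set of its *elements*, namely its edges and its served vertices. A vertex of the underlying tree is said to be *on* the tree, whether or not it is served. A *path* is a simple path that serves all its vertices.

Our first tool minimizes a linear objective as well as any tree that branches only at prescribed vertices. The algorithm is that of Dezfuli et al. [DFPS22]. We give a proof because their statement requires all walks to start at the root.

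**Lemma 6.** *Let $G$ be a graph, and let $R\ni s$ be a set of terminals lying in one component. Let $\omega$ assign weights to the edges and vertices of $G$, nonnegative on edges. In polynomial time we can find a served tree $T$ spanning $R$ such that $\omega(T)\le\omega(P)$ for every served tree $P$ that spans $R$ and has degree at most $2$ at all non-terminals.*

*Proof.* Given the underlying tree, it is best to serve exactly its vertices of negative weight. Give each terminal penalty $\infty$, and each other vertex $v$ penalty $\max\{0,-\omega(v)\}$. Up to an additive constant, the objective is then the weight of the edges plus the penalties of the missed vertices. We call this the *value*.

We prove a directed statement. Take a complete digraph with root $s$ and with arc weights and penalties in $[0,\infty]$. Call $s$ and the vertices of infinite penalty terminals. A *walk system* is a sequence of walks, each starting at $s$ or at a terminal visited by an earlier walk. Its value counts arcs with multiplicity. We claim that if some walk system has finite value, then we can find an out-arborescence rooted at $s$ whose value is at most that of every walk system. This suffices, since $P$, directed away from $s$, decomposes into a walk system.

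We use induction on the number of vertices, one vertex being trivial. For each $v\ne s$, let $\theta_v$ be the minimum of its penalty and the weights of its entering arcs, and subtract $\theta_v$ from all of these. The value of each arborescence drops by exactly $\sum_v\theta_v$, and that of each walk system by at least as much. So it is enough to solve the reduced instance.

Suppose some $v\ne s$ now has penalty $0$. Delete $v$, and give each arc $(a,b)$ the smaller of its own weight and the weight of $a\to v\to b$. No walk starts at $v$, so any walk system can be shortcut past $v$ without increasing its value. Solve the smaller instance, expand the arcs that pass through $v$, and take a spanning arborescence of the result.

Otherwise every $v\ne s$ has an entering arc of weight $0$. Choose one for each $v$. If these arcs contain no cycle, they form a spanning arborescence of value $0$. If they contain a cycle, contract it, add up its penalties, and keep the lightest of any parallel arcs. Walk systems map to walk systems of no greater value. Solve the smaller instance. If the solution reaches the contracted vertex, expand it using the arcs of the cycle. ∎

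The second tool is a standard way to cut up a tree.

**Lemma 7.** *Suppose the non-root vertices of a rooted tree have sizes in $[0,\eta]$. We can partition them into* chunks *such that the parent edges of each chunk form a subtree, every chunk has size less than $3\eta$, and at most one has size less than $\eta$.*

*Proof.* While the total size is at least $\eta$, pick a deepest vertex whose proper descendants have total size at least $\eta$. The subtree of each of its children has size less than $2\eta$. Collect such subtrees until their size reaches $\eta$, and remove them as a chunk. Any non-root vertices left at the end form the last chunk. ∎

## 3 A Multi-Criteria Tree Theorem

In this section capacities play no role, and demands may be any nonnegative numbers.

**Theorem 8.** *Given $s\ne t$ and $\varepsilon\in(0,1]$, we can compute in time $n^{(m/\varepsilon)^{O(1)}}$ a list of served trees spanning $s$ and $t$ with the following property. For every $s$–$t$ path $P^*$, some $T$ in the list satisfies:*

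1. *$c(T)\le(1+\varepsilon)c(P^*)$, $\;p(T)\ge(1-\varepsilon)p(P^*)$, and $d^i(T)\le(1+\varepsilon)d^i(P^*)$ for all $i$.*
2. *$T$ contains every edge of $P^*$ longer than $\varepsilon\, c(P^*)$, and every vertex of $P^*$ is within distance $\varepsilon\, c(P^*)$ of a vertex on $T$.*

Lemma 6 lets us compete with $P^*$ in any one linear combination of the criteria. Trees found for different combinations cannot simply be mixed, since they may collect the same profits. Our idea is to buy only a small chunk of such a tree, and then solve again with a new combination that corrects the errors made so far. In the analysis, each purchase is offset by discarding a small part of $P^*$. What remains of $P^*$ branches only at ends of purchased edges, so Lemma 6 continues to apply.

Set
$$k=m+2,\qquad \kappa=\frac{\varepsilon^2}{100k},\qquad \tau=\kappa^2,\qquad \eta=\kappa^4,\qquad \Delta=\kappa^6.$$
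We guess two things about $P^*$, by trying all possibilities.

**Scales.** Guess numbers $L,\Pi,D_1,\dots,D_m$ that lie between one and two times $c(P^*),p(P^*),d^1(P^*),\dots,d^m(P^*)$, respectively. Each can be taken of the form $2^jx$, where $x$ is an input number and $0\le j\le\lceil\log_2n\rceil$. For edges $e$ and vertices $v$, define the $k$-dimensional vectors
$$a(e)=\Big(\frac{c(e)}{L},0,\dots,0\Big),\qquad a(v)=\Big(0,-\frac{p_v}{\Pi},\frac{d^1_v}{D_1},\dots,\frac{d^m_v}{D_m}\Big),$$
where $0/0=0$ and $x/0=\infty$ for $x>0$. The *size* $\|x\|$ of an element $x$ is the $\ell_1$-norm of $a(x)$. Both $a$ and $\|\cdot\|$ extend additively to sets of elements, so $\|P^*\|\le k$. An element is *heavy* if its size exceeds $\Delta$.

**Landmarks.** Declare $s$, $t$, the heavy vertices of $P^*$, and the ends of its heavy edges to be *landmarks*. Measure a subpath by the size of its edges and inner vertices. Walk along $P^*$, adding a landmark whenever the subpath since the previous one reaches size $\Delta$. This gives at most $2+3k/\Delta$ landmarks. Each subpath between consecutive landmarks is a single heavy edge or has size less than $3\Delta$. Guess the set $A_0$ consisting of the landmarks and the heavy edges of $P^*$.

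Let $G$ be the graph on the landmarks and the non-heavy vertices within distance $3\Delta L$ of a landmark. Its edges are those of $A_0$ and all pairs at distance at most $3\Delta L$. For correct guesses, $P^*$ lies in $G$. We discard a guess if the edges of $A_0$ contain a cycle or the landmarks are not in one component of $G$.

The algorithm maintains a set $A\supseteq A_0$ of purchased elements. Let $R(A)$ consist of the vertices in $A$ and the ends of the edges in $A$. For each guess we call Grow$(A_0)$.

> **Algorithm 1: Grow$(A)$**
>
> 1. Apply Lemma 6 in $G$ with terminals $R(A)$, weight $c(e)$ on edges outside $A$, and weight $0$ on everything else. Add the edges of $A$ to the result, and take a spanning tree containing the edges of $A_0$. Put this tree in the list, serving exactly the vertices in $A$.
> 2. If the recursion depth exceeds $2k\kappa/\Delta$, return.
> 3. For each $\mu\in[0,1]^k$ whose coordinates are multiples of $\kappa/8$:
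>    - **(a)** Set $\omega(x)=2\langle\mu,a(x)\rangle+\kappa\|x\|$ for $x\notin A$, and $\omega(x)=0$ for $x\in A$. Obtain $T$ from Lemma 6 in $G$ with terminals $R(A)$.
>    - **(b)** Root $T$ at $s$. Give each non-root vertex $v$ the size $\|\{v,e_v\}\cap(T\setminus A)\|\le4\Delta$, where $e_v$ is its parent edge. Form chunks by Lemma 7.
>    - **(c)** For each chunk $X$, let $S_X$ be the vertices of $X$ served by $T$. Let $E_X$ consist of the parent edges of $X$ and, if $X$ contains no landmark, a *link*: an edge of length at most $3\Delta L$ from $X$ to a landmark. Call Grow$(A\cup E_X)$ and Grow$(A\cup E_X\cup S_X)$.

The numbers of guesses and recursive calls are within the claimed time bound.

### 3.1 Analysis

Fix $P^*$ and the correct guesses. A *completion* of $A$ is a served tree $P$ in $G$ that spans $R(A)$ and satisfies $P\setminus A\subseteq P^*$. A vertex outside $R(A)$ meets only edges of $P^*$ in $P$, so its degree is at most $2$. Hence Lemma 6 applies to every completion. Define
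$$z=a(A\cup P)-a(P^*),\qquad \rho=\|P\setminus A\|,\qquad \Psi(A,P)=\sum_{j=1}^k (z_j^+)^2+2\kappa\rho,$$
where $z_j^+=\max\{z_j,0\}$. Here $z$ is the accumulated error and $\rho$ measures what remains to be bought. The quadratic term is the potential from Blackwell's approachability theorem [Bla56].

**Lemma 9 (Exchange lemma).** *Suppose $P$ is a completion of $A$ with $\Psi(A,P)\le1$ and $\rho\ge\kappa$. Then Step 3 makes a call on a set $A'$ that has a completion $P'$ with $\Psi(A',P')\le\Psi(A,P)-\Delta$.*

*Proof.* Obtain $\mu$ by rounding the coordinates of $z^+\in[0,1]^k$ down to multiples of $\kappa/8$. Consider the corresponding $\omega$, $T$, and chunks. Then $|\omega(x)|\le3\|x\|$ for all $x$, and Lemma 6 gives
$$\omega(T)\le\omega(P).\tag{1}$$
We construct a family of moves and show that the potential falls on average.

Root $P$ at $s$ and cut it at every vertex that is on $T$. A vertex of $P$ that is not on $T$ lies outside $R(A)$, so it has at most one child. Thus the edges of $P$ are partitioned into downward paths, which we call *strands*. The top of a strand is on $T$, its inner vertices are not, and its bottom is either on $T$ or a leaf of $P$.

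The *content* of a strand consists of the elements of $P\setminus A$ among its edges and non-top vertices, excluding any vertex served by $T$. A strand containing an edge of $A$ is just that edge, since both ends are terminals. Any other strand is a subpath of $P^*$ with no heavy edge and no inner landmark. In either case the content has size at most $4\Delta$, of which edges contribute at most $3\Delta$.

Assign each strand to the chunk containing its bottom, or to an arbitrary chunk if its bottom is not on $T$. Group the strands of each chunk greedily by the size of their contents. This gives some *extra* batches of size in $[\tau,\tau+4\Delta)$, and one *main* batch of size less than $\tau$, possibly empty.

Each batch of a chunk $X$ defines a move, which buys a set $Y$ and discards a set $Z$:

- If some strands of the batch have their bottom on $T$, choose one whose bottom has the least depth in $P$. Call it the *kept* strand.
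- Let $Y=E_X\setminus A$. Let $Z$ be the union of the contents in the batch, without the edges of the kept strand.
- If the batch is the main one, add $S_X\setminus A$ to $Y$, and add $(S_X\cap P)\setminus A$ to $Z$.

The algorithm makes a call on $A'=A\cup Y$ for every move.

**Claim 10.** *The set $A'$ has a completion $P'$ that serves exactly the vertices in $P\setminus Z$ and satisfies $P'\setminus A'\subseteq P\setminus(A\cup Z)$.*

*Proof.* For each strand of the batch other than the kept one, delete from $P$ its edges and those of its vertices that are not on $T$. Then add $E_X$. The resulting graph contains $R(A')$ and all served vertices of $P$ outside $Z$. It suffices to show that it is connected, as we can then take a spanning tree.

If there is no kept strand, only pendant paths were deleted. The rest of $P$ is connected, and $E_X$ is connected and meets a landmark.

Otherwise let $u$ be the bottom of the kept strand. The $s$–$u$ path in $P$ consists of this strand and of strands whose bottoms are on $T$ and have smaller depth. So this path survives. As $u\in X$, all of $X$ is connected to $s$ through $E_X$. Finally, walking up $P$ from any surviving vertex leads either to $s$ or to the bottom of a deleted strand, and such a bottom lies in $X$. ∎

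**Claim 11.** *For every move, $\;\Psi(A',P')-\Psi(A,P)\le\omega(Y)-\omega(Z)-\frac{\kappa}{2}\big(\|Y\|+\|Z\|\big)$.*

*Proof.* Let $g=a(Y)-a(Z)$ and $w=\|Y\|+\|Z\|$. Then
$$\|g\|_1\le w\le(3\eta+3\Delta)+(\tau+4\Delta+3\eta)\le\kappa/4.$$
Let $z'$ and $\rho'$ be the quantities for $(A',P')$. Every vertex in $Y\cap P$ belongs to $Z$. So by Claim 10, $z'$ equals $z+g$ in the profit and demand coordinates, and is at most $z+g$ in the length coordinate. The same claim gives $\rho'\le\rho-\|Z\|$.

Since $(z_j+g_j)^+\le|z_j^++g_j|$, the quadratic term of $\Psi$ grows by at most
$$2\langle z^+,g\rangle+w^2\;\le\;2\langle\mu,g\rangle+\frac{\kappa}{2}w\;=\;\omega(Y)-\omega(Z)-\kappa\|Y\|+\kappa\|Z\|+\frac{\kappa}{2}w.$$
The term $2\kappa\rho$ falls by at least $2\kappa\|Z\|$, and the claim follows. ∎

Let $K\ge1$ be the number of moves, and let $\sigma=\|T\setminus A\|+\rho$. There are at most $\rho/\tau$ extra batches. Since $\rho\ge\kappa$,
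$$K\le1+\frac{\|T\setminus A\|}{\eta}+\frac{\rho}{\tau}\le\frac{\sigma}{\eta}.\tag{2}$$
Apart from links, the main moves buy each element of $T\setminus A$ exactly once, and each extra move buys edges of size less than $3\eta$. A link has size at most $3\Delta$. Summing over all moves,
$$\sum\omega(Y)\le\omega(T)+\frac{9\eta\rho}{\tau}+9\Delta K,\qquad \sum\|Y\|\ge\|T\setminus A\|.$$
The sets $Z$ partition $P\setminus A$, except that they omit the edges of kept strands. Hence
$$\sum\omega(Z)\ge\omega(P)-9\Delta K,\qquad \sum\|Z\|\ge\rho-3\Delta K.$$
By Claim 11 and (1), the changes in potential sum to at most
$$18\Delta K+9\kappa^2\rho-\frac{\kappa}{2}(\sigma-3\Delta K)\;\le\;19\Delta K-\frac{\kappa}{4}\sigma\;\le\;K\Big(19\kappa^6-\frac{\kappa^5}{4}\Big)\;\le\;-K\Delta,$$
where we used (2) and $\kappa\le1/100$. So some move lowers $\Psi$ by at least $\Delta$. ∎

The path $P^*$ is a completion of $A_0$ with $z=0$, so $\Psi(A_0,P^*)\le2k\kappa\le1$. Since $\Psi$ is nonnegative, at most $2k\kappa/\Delta$ applications of Lemma 9 lead to a call Grow$(A)$ and a completion $P$ with $\rho<\kappa$. At that point $z_j\le\sqrt{2k\kappa}<\varepsilon/7$ for all $j$.

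Let $T$ be the tree listed in Step 1 of this call. By Lemma 6, its edges outside $A$ cost at most $c(P\setminus A)$. Therefore
$$
\begin{aligned}
c(T)&\le c(A\cup P)\le c(P^*)+\varepsilon L/7,\\
d^i(T)&\le d^i(A\cup P)\le d^i(P^*)+\varepsilon D_i/7,\\
p(T)&\ge p(A\cup P)-\kappa\Pi\ge p(P^*)-(\varepsilon/7+\kappa)\Pi.
\end{aligned}
$$
Each scale is at most twice the corresponding total for $P^*$, so property 1 holds.

An edge longer than $\varepsilon\, c(P^*)$ is heavy, and $T$ contains all heavy edges of $P^*$. Also, $T$ spans the landmarks, and each vertex of $P^*$ is within $3\Delta L\le\varepsilon\, c(P^*)$ of one. This gives property 2 and completes the proof of Theorem 8.

## 4 A $(2+\varepsilon)$-Approximation

Doubling the edges of a tree $T$ off its $s$–$t$ path $T[s,t]$ gives an $s$–$t$ route of length $2c(T)-c(T[s,t])$. Because the budget is a hard constraint, we cannot afford the factor $1+\varepsilon$ in $c(T)$. Chekuri et al. [CKP12] faced the same issue and traded this error for a small loss in profit. The next lemma makes that trade in our setting. As in Section 3, its demands may be arbitrary.

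**Lemma 12.** *Given $s\ne t$ and fixed $\varepsilon\in(0,1]$, we can compute in polynomial time a list of $s$–$t$ routes with the following property. For every $s$–$t$ path $P$, some $W$ in the list satisfies $p(W)\ge(1-\varepsilon)p(P)$, $\;d^i(W)\le(1+\varepsilon)d^i(P)$ for all $i$, and*
$$c(W)\le2c(P)-\min\{c(s,t),\,c(P)/2\}.$$

*Proof.* Let $M=\lceil2/\varepsilon\rceil$ and $\delta=1/(16M)$. Take the trees from Theorem 8 with accuracy $\delta$, and all trees obtained from them by exchanging one edge for another. Turn each into a route by doubling.

Write $\ell=c(P)$, $\;h(v)=\min\{c(s,v),\ell/2\}$, and $\lambda=h(t)$. We need a route of length at most $2\ell-\lambda$. Any tree of cost at most $\ell$ gives one.

For $j=1,\dots,M-1$, cut $P$ at the first vertex where the accumulated profit reaches $j\,p(P)/M$. This gives at most $M$ segments, and the inner vertices of each have profit at most $p(P)/M$. For a segment from $a$ to $b$ of length $\ell_{ab}$, consider $\ell_{ab}+h(a)-h(b)$. These quantities sum to $\ell-\lambda\ge\ell/2$, so some segment satisfies
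$$\ell_{ab}+h(a)-h(b)\ge8\delta\ell.\tag{3}$$
Since $h(a)-h(b)\le\ell_{ab}$, it also satisfies $\ell_{ab}\ge4\delta\ell$.

Replace this segment by the edge $ab$ to get a path $P'$, and let $x=\ell_{ab}-c(a,b)\ge0$. Let $T$ be the tree that Theorem 8 provides for $P'$. It meets the demand bounds, its profit is at least $(1-\delta)(1-1/M)p(P)\ge(1-\varepsilon)p(P)$, and $c(T)\le\ell-x+\delta\ell$.

If $ab\notin T$, then $c(a,b)\le\delta\ell$ by property 2. So $c(T)\le\ell-\ell_{ab}+2\delta\ell\le\ell$, and we are done.

Suppose $ab\in T$. Colour each vertex of $P'$ by the component of $T-ab$ containing a nearest vertex on $T$, choosing the vertex itself if it is on $T$. There are two cases.

- *Another edge of $P'$ has ends of different colours.* This edge is not in $T$, so its length is at most $\delta\ell$. By property 2, the two components are within distance $3\delta\ell$. Exchanging $ab$ for a shortest edge between them gives a tree of cost at most $\ell-\ell_{ab}+4\delta\ell\le\ell$.
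- *There is no such edge.* Then $s$ and $a$ lie in one component, and $b$ and $t$ in the other. By (3),
$$c(T[s,t])\ge c(s,a)+c(a,b)+c(b,t)\ge h(a)+(\ell_{ab}-x)+\lambda-h(b)\ge\lambda+8\delta\ell-x.$$
Doubling gives length at most $2(\ell-x+\delta\ell)-(\lambda+8\delta\ell-x)\le2\ell-\lambda$. ∎

We can now approximate the excess of a route within a factor of $2$ while respecting all capacities.

**Theorem 13.** *Given $u,v\in V$ and fixed $\varepsilon\in(0,1/5)$, we can compute in polynomial time a list of feasible $u$–$v$ routes with the following property. For every feasible $u$–$v$ route $Q$, some $W$ in the list has $c(W)\le2c(Q)-c(u,v)$ and $p(W)\ge(1-5\varepsilon)p(Q)$.*

The algorithm combines Lemma 12 with the dynamic program of Blum et al. [BCK+07] and the knapsack rounding of Frieze and Clarke [FC84]. By adding collocated copies, we may assume that $u\ne v$ and that both have zero profit and demand. We let $n$ count these copies. By shortcutting, we may assume that $Q$ is a path. Let $q=\lceil m/\varepsilon\rceil$.

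> **Algorithm 2: Feasible routes of small excess**
>
> 1. List all feasible $u$–$v$ paths with at most $q$ vertices. Then perform Steps 2–6 for each set $H$ of $q$ vertices with $p(H)>0$ and $d^i(H)\le1$ for all $i$.
> 2. Set $C_i=1-d^i(H)$ and $p_{\max}=\max_{x\in H}p_x$. Delete every $x\notin H$ that has $p_x>\min_{y\in H}p_y$, or $d^i_x>C_i$ for some $i$.
> 3. Set $\hat p_x=\lfloor np_x/(\varepsilon p_{\max})\rfloor$. Set $\hat d^i_x=0$ if $x\in H$ or $C_i=0$, and $\hat d^i_x=\lfloor nd^i_x/(\varepsilon C_i)\rfloor$ otherwise.
> 4. Order the vertices by distance from $u$, with $u$ first. For each interval $I$ of this order and all $a,b\in I$, compute a list of $a$–$b$ routes within $I$ by Lemma 12, using $\hat p$ and $\hat d$. If $a=b$, use the one-vertex route serving $a$.
> 5. A *chain* is a sequence of these routes, from disjoint intervals in increasing order, joined by direct edges. For each attainable vector of totals $(\hat p,\hat d^1,\dots,\hat d^m)$ with all $\hat d^i\le(1+\varepsilon)n/\varepsilon$, find a shortest $u$–$v$ chain.
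> 6. For each such chain, with served set $S$, find an optimal extreme point $\xi$ of
> $$\max\Big\{\sum_{x\in S\setminus H}p_x\xi_x\;:\;\sum_{x\in S\setminus H}d^i_x\xi_x\le C_i\ \ \forall i,\quad \xi\in[0,1]^{S\setminus H}\Big\}.$$
> List the chain, serving $S\cap H$ and the vertices with $\xi_x=1$.

Every listed route is feasible. Step 5 is a dynamic program whose state records the end of the last interval, the last vertex of the chain, and the $m+1$ totals. Each total is an integer between $0$ and $n^2/\varepsilon$. The intervals are disjoint, so no vertex is counted twice.

### 4.1 Analysis

*Proof of Theorem 13.* Step 1 suffices if $Q$ has at most $q$ vertices or has zero profit. Otherwise, consider the iteration in which $H$ consists of the $q$ most profitable vertices of $Q$. No vertex of $Q$ is deleted, and $\hat d^i(Q)\le n/\varepsilon$ for all $i$.

Let $h(x)=c(u,x)$, and consider the cuts defined by prefixes of the order in Step 4. Call an edge of $Q$ *separating* if it is the only edge of $Q$ in some such cut. Removing the separating edges leaves consecutive pieces $Q_1,Q_2,\dots$, where $Q_j$ runs from $a_j$ to $b_j$. The part of $Q$ before a separating edge lies inside the corresponding prefix, and the part after it lies outside. So the pieces lie in disjoint intervals, in increasing order.

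Take a prefix that contains $a_j$ but not $b_j$. The only edges of $Q$ in its cut belong to $Q_j$. There are at least two, since $Q_j$ has no separating edge. Weight each cut by the difference in $h$ between the two consecutive vertices it separates. An edge is at least as long as the total weight of the cuts it crosses, so $c(Q_j)\ge2(h(b_j)-h(a_j))$. Together with the triangle inequality, this gives
$$h(b_j)-h(a_j)\le\min\{c(a_j,b_j),\,c(Q_j)/2\}.$$

By Lemma 12, we can replace each $Q_j$ by a route from Step 4 of length at most $2c(Q_j)-(h(b_j)-h(a_j))$. A separating edge from $x$ to $y$ also satisfies $c(x,y)\le2c(x,y)-(h(y)-h(x))$. Summing, we obtain a chain of length at most $2c(Q)-c(u,v)$. Its rounded profit is at least $(1-\varepsilon)\hat p(Q)$, and its rounded demands are at most $(1+\varepsilon)n/\varepsilon$.

Step 5 finds a chain with the same totals and no greater length. Its served set $S$ satisfies
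$$p(S)\ge(1-\varepsilon)\big(p(Q)-\varepsilon p_{\max}\big)\ge(1-2\varepsilon)p(Q),\qquad d^i(S\setminus H)\le\frac{\varepsilon C_i}{n}\big(\hat d^i(S)+n\big)\le(1+2\varepsilon)C_i.$$
Hence $\xi\equiv1/(1+2\varepsilon)$ is feasible in Step 6. An extreme point has at most $m$ fractional coordinates, and each remaining vertex outside $H$ has profit at most $p(Q)/q$. So the listed route has profit at least
$$\frac{p(S)}{1+2\varepsilon}-\frac{m}{q}\,p(Q)\ge(1-5\varepsilon)p(Q).\qquad∎$$

*Proof of Theorem 1.* For each $v\in V$, apply Theorem 13 to $(s,v)$ and append the edge $vt$ to each route. Also apply it to $(v,t)$ and prepend the edge $sv$. Return the most profitable of these routes that has length at most $B$.

Let $Q$ be an optimal route, with profit $\mathrm{opt}$. Split it at a vertex $v$ into an $s$–$v$ route $Q'$ and a $v$–$t$ route $Q''$, each of profit at least $\mathrm{opt}/2$. This is possible because both may serve $v$. Let $e'=c(Q')-c(s,v)$ and $e''=c(Q'')-c(v,t)$. By symmetry, assume $e'\le e''$. The candidate corresponding to $Q'$ has length at most
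$$c(s,v)+2e'+c(v,t)\le c(s,v)+e'+e''+c(v,t)=c(Q)\le B.$$
It is feasible and has profit at least $(1-5\varepsilon)\,\mathrm{opt}/2$. Rescaling $\varepsilon$ completes the proof. ∎

*Proof of Corollary 2.* Suppose there are $N$ vehicles, where we may assume $N\le n$. Apply Theorem 1 $N$ times, setting the profits of served vertices to zero after each round. If we have collected profit $g$ so far, some route of the optimum still carries profit at least $(\mathrm{opt}-g)/N$. So each round multiplies $\mathrm{opt}-g$ by at most $1-\frac{1}{(2+\varepsilon)N}$. At the end, $g\ge(1-e^{-1/(2+\varepsilon)})\,\mathrm{opt}$, and we rescale $\varepsilon$. ∎

## 5 An LP-Based Approximation for CVRP with Vector Demands

Now let $V$ be a set of clients with nonzero demand vectors in $[0,1]^m$, let $r$ be the depot, and let $\mathrm{opt}$ be the optimal CVRP cost. Let $\mathcal J$ be the set of feasible tours through $r$. The configuration LP is
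$$\min\Big\{\sum_{T\in\mathcal J}c(T)\,x_T\;:\;\sum_{T\ni v}x_T\ge1\ \ \forall v\in V,\quad x\ge0\Big\}.$$
Denote its value by $\mathrm{lp}\le\mathrm{opt}$. The dual maximizes $y(V)$ subject to $y\ge0$ and $y(T)\le c(T)$ for all $T\in\mathcal J$.

**Lemma 14.** *For fixed $m$ and $\varepsilon>0$, we can find an LP solution of cost at most $(2+\varepsilon)\,\mathrm{lp}$ in polynomial time.*

*Proof.* We use approximate dual separation, as in [CV02]. Given $y\ge0$, apply Theorem 13 with $u=v=r$ and profits $y$. If a listed route has profit greater than its length, shortcutting it gives a violated dual constraint. Otherwise $(1-5\varepsilon)y(T)\le2c(T)$ for all $T\in\mathcal J$. Then $y/\beta$ is dual feasible for $\beta=2/(1-5\varepsilon)$, so $y(V)\le\beta\,\mathrm{lp}$.

Run the ellipsoid method on the dual with the added constraint $y(V)\ge\nu$, listing the constraints for single-client tours explicitly. If $\nu>\beta\,\mathrm{lp}$, every queried point is separated. We obtain polynomially many tours whose constraints make the system infeasible. By duality, the primal LP restricted to these tours has value less than $\nu$.

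The value $\mathrm{lp}$ lies between $2\max_vc(r,v)$ and $n$ times this number, and the case $\mathrm{lp}=0$ is trivial. So we can try powers of $1+\varepsilon$ for $\nu$ and rescale $\varepsilon$. ∎

We use tour partitioning in the following form ([AG87]; it is also the case $\delta=0$ of the $\delta$-tank lemma in [FMRS21]). Given scalar demands $\bar d_v\in(0,1]$ on a set $U$ and a TSP tour $\mathcal A$ on $U\cup\{r\}$, one can find unit-capacity tours serving $U$ of total length at most $c(\mathcal A)+4\sum_{v\in U}\bar d_v\,c(r,v)$.

> **Algorithm 3: $\big((2+\varepsilon)\ln m+\alpha+2\big)$-approximation**
>
> 1. Compute $x$ by Lemma 14.
> 2. Select each tour $T$ independently with probability $\min\{1,x_T\ln m\}$. Let $U$ be the set of clients left uncovered.
> 3. Compute an $\alpha$-approximate TSP tour $\mathcal A$ on $U\cup\{r\}$, and partition it using the demands $\bar d_v=\max_id^i_v$.
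> 4. Return all these tours, shortcutting repeated clients.

### 5.1 Analysis

All returned tours are feasible. The tours of Step 2 have expected cost at most $(2+\varepsilon)\ln m\cdot\mathrm{opt}$. By its LP constraint, each client lies in $U$ with probability at most $e^{-\ln m}=1/m$. Shortcutting the optimal solution shows that $c(\mathcal A)\le\alpha\cdot\mathrm{opt}$.

Each client $v$ on an optimal tour $T$ has $2c(r,v)\le c(T)$. Multiplying by $d^i_v$ and summing gives the radial bound [HK85] in each coordinate: $2\sum_vd^i_v\,c(r,v)\le\mathrm{opt}$. Since $\bar d_v\le\sum_id^i_v$,
$$\mathbb E\Big[4\sum_{v\in U}\bar d_v\,c(r,v)\Big]\le\frac{4}{m}\sum_{i=1}^m\sum_{v\in V}d^i_v\,c(r,v)\le2\cdot\mathrm{opt}.$$
The total expected cost is at most $\big((2+\varepsilon)\ln m+\alpha+2\big)\cdot\mathrm{opt}$. Together with Lemma 14, this proves Theorem 3.
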